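# A short proof of the structure theorem for graphs whose holes all have the same length

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every integer $k\ge 7$, the graphs in which every hole has length $k$ are known to be built from rings and blowups of templates by means of clique cutsets and universal vertices. We give a short proof of this theorem, based on deleting dominated vertices.

## 1. Introduction

A *hole* is a chordless cycle with at least four vertices, and $\mathcal C_k$ is the class of graphs whose holes all have length $k$. Throughout, $k\ge 7$. The class consists of perfect graphs when $k$ is even and of even-hole-free graphs when $k$ is odd. Unlike these two larger classes, it has a known explicit construction.

In [2], rings are introduced as a basic class for decomposition theorems. In [6], Horsfield, Preissmann, Robin, Sintiari, Trotignon and Vušković prove that a graph of $\mathcal C_k$ with no clique cutset and no universal vertex is a ring or a proper blowup of a twinless template. Cook and Seymour independently found a description in other terms, see [4], and the two groups published a joint paper of 63 pages [5]. In [8], the description is applied to coloring.

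The proofs in [5] and [6] both split according to whether the graph contains a theta, a pyramid or a prism. In [6], the first case is handled by taking a maximal blowup and examining how a vertex or a component can attach to it, once for each parity of $k$. The second case is quoted from [2].

Here we give a new proof of Theorems 7.1 and 10.1 of [6], which are stated together as Theorem 7.1 below. It has three steps.

- Deleting the closed neighborhood of a short path leaves the graph connected. It follows that the vertices with maximal closed neighborhoods form a graph of the same kind, the *core*, in which no vertex dominates another (Section 4).
- In the core, a hole has outside neighbors only near two opposite points. A vertex of maximum degree then reveals the whole core (Section 5).
- Every other vertex is placed according to a vertex of the core that dominates it (Section 6).

Attachments are thus studied only for a single hole. Rings arise when the core is a hole, and the parity of $k$ matters only when the final structure is read off. The only results we quote are the elementary Theorems 2.1 and 2.2. For completeness, the converse is proved in Section 8.

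Several ingredients are not new. Deleting dominated vertices is a classical reduction, see [7] and [1], and the word "core" is used as in [1]. Lemma 4.2 adapts the folklore fact that a locally induced walk in a chordal graph is an induced path. Lemma 4.1 is in [6], and the opposite ends in Lemma 5.2 reflect the observation of [5, 6] that thetas, pyramids and prisms in $\mathcal C_k$ are balanced. In Section 6, the definition of the sets $H_x$, the grouping of vertices by these sets and the verification of (T4) follow [6].

## 2. Definitions and notation

Graphs are finite, simple and non-null. A *path* of a graph is always an induced path, whereas a *walk* may have chords and repeated vertices. Lengths count edges. We often identify a set of vertices with the subgraph that it induces.

For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A subscript, as in $N_A(X)$, means that we intersect with $A$. Two disjoint sets are *complete* (*anticomplete*) to each other if all (none) of the possible edges between them are present. A vertex is *universal* if it is adjacent to all others. A *clique cutset* is a clique, possibly empty, whose deletion leaves a disconnected graph.

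A graph is *anticonnected* if its complement is connected. A *module* is a set to which every outside vertex is complete or anticomplete. A family of sets is *laminar* if any two members are disjoint or nested.

A vertex $u$ *dominates* a vertex $v$ if $N[v]\subseteq N[u]$. Two vertices are *comparable* if one dominates the other. Two distinct vertices are *twins* if each dominates the other, and a graph without twins is *twinless*. Note that distinct vertices of a hole are never comparable. We write $v\le u$ if $N(v)\subseteq N[u]$.

A *threshold graph* is a graph with no induced $P_4$, $C_4$ or $2K_2$. This class is closed under complementation and under taking induced subgraphs.

**Theorem 2.1** ([3]). *A threshold graph has an isolated vertex or a universal vertex. Its vertex set is the union of a clique and a stable set, and any two of its vertices $u,v$ satisfy $u\le v$ or $v\le u$.*

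**Theorem 2.2** ([9]). *A connected graph with no induced $P_4$ or $C_4$ has a universal vertex.*

## 3. Rings, templates and blowups

We recall the basic classes of [6]. Set $\ell=\lfloor k/2\rfloor$.

### 3.1 Rings

A *ring of length $k$* is a graph whose vertex set is partitioned into cliques $K_i$, $i\in\mathbb Z_k$, such that for every $i$:

- $N(K_i)\subseteq K_{i-1}\cup K_{i+1}$;
- some vertex of $K_i$ is complete to $K_{i-1}\cup K_{i+1}$;
- the vertices of $K_i$ are pairwise comparable.

### 3.2 Templates

A *template* is a graph $T$ whose vertex set is partitioned into sets $A,B,A',B',I$ satisfying (T1)–(T4). In [6] it is called an *odd $\ell$-template* when $k$ is odd and an *even $\ell$-template* when $k$ is even.

**(T1)** We have $|A|\ge3$ and $A'=\{u':u\in A\}$, and there are vertex-disjoint *principal paths* $P_u$ from $u$ to $u'$, one for each $u\in A$. Their interior vertices form $I$ and have degree 2. The two *sides* $A\cup B$ and $A'\cup B'$ are anticomplete.

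**(T2)** The graph $T[A]$ is a threshold graph. There is a laminar family $(H_x)_{x\in B}$ of anticonnected modules of $T[A]$ of size at least 2, one of which is $A$ if $T[A]$ is disconnected. For $x\in B$ we have $N_A(x)=N_A[H_x]$. Distinct $x,y\in B$ are adjacent if and only if $H_x\cap H_y\ne\varnothing$. The same holds for $A'$ and $B'$.

When $k$ is odd, the last two conditions are as follows.

**(T3)** All principal paths have length $\ell-1$. For distinct $u,v\in A$, exactly one of $uv$ and $u'v'$ is an edge.

**(T4)** The sets $H_x$ for $x\in B$ and $\{u:u'\in H_y\}$ for $y\in B'$ together form a laminar family.

When $k$ is even, they are as follows.

**(T3)** The set $A$ is partitioned into a clique $A_K$ and a stable set $A_S$, and the corresponding subsets of $A'$ are also a clique and a stable set. The path $P_u$ has length $\ell-1$ if $u\in A_K$ and $\ell-2$ if $u\in A_S$. For $u\in A_K$ and $v\in A_S$, exactly one of $uv$ and $u'v'$ is an edge.

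**(T4)** For $b\notin I$, let $e_b$ be the set of all $u\in A_S$ such that $u$ or $u'$ is in $N[b]$. There is no *hyper cycle* of length $t\ge3$. This means a choice of distinct $u_1,\dots,u_t\in A_S$ and distinct $b_1,\dots,b_t\notin I$ such that $e_{b_i}\cap\{u_1,\dots,u_t\}=\{u_i,u_{i+1}\}$ for all $i$ (modulo $t$), and $e_{b_i}\cap e_{b_j}=\varnothing$ whenever $b_i\ne b_j$ are on the same side.

The wording differs from [6] in two places. There, an odd template is generated from one laminar family, each member being assigned to the side where it is anticonnected. By Theorem 2.1 there is exactly one such side, so this gives the same graphs.

Also, for $b\in A\cup B$, the set $e_b$ is defined in [6] as $H_b\cap A_S$, where $H_b=\{u\in N_A[b]:u\le b\text{ in }T[A]\}$ if $b\in A$. This is the same set. Indeed, let $u\in A_S$ be a neighbor of $b$, and note that $N_A(u)\subseteq A_K$. If $b\in A$, this gives $u\le b$. If $b\in B$, it shows that $u$ is not complete to $H_b$, so $u\in H_b$.

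A template comes with its partition and with universal vertices $w$ of $T[A\cup B]$ and $w'$ of $T[A'\cup B']$. When $k$ is odd, exactly one of $w,w'$ is required to be in $A\cup A'$. The partition is *proper* if:

- $k$ is odd and one of $T[A]$, $T[A']$ has at least two isolated vertices; or
- $k$ is even and no vertex of $A\cup A'$ is universal in its side.

For $u\in A\cup A'$, we denote by $u^+$ the neighbor of $u$ in $I$.

### 3.3 Blowups

An edge of a template is *flat* if it has an end in $I$. It is *optional* if it is of the form $ux$ with $x\in B\cup B'$ and $u$ an isolated vertex of $T[H_x]$. All other edges are *solid*. So, for $u\in A$ and $x\in B$, the pair $ux$ is a solid edge if and only if $u$ has a neighbor in $H_x$.

A graph $G$ is a *blowup* of a twinless template $T$ if $V(G)$ is partitioned into cliques $K_u$, $u\in V(T)$, with $u\in K_u$, so that the following hold.

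- **(B1)** The vertices of $K_u$ are pairwise comparable, and $u$ dominates them all.
- **(B2)** If $u,v$ are distinct and non-adjacent in $T$, then $K_u$ is anticomplete to $K_v$.
- **(B3)** If $uv$ is solid, then $K_u$ is complete to $K_v$.
- **(B4)** If $uv$ is flat, then $u$ is complete to $K_v$ and $v$ to $K_u$.
- **(B5)** If $ux$ is optional, with $u\in H_x$, then $u$ is complete to $K_x$.
- **(B6)** If $ux$ and $uy$ are optional, with $u\in H_y\subsetneq H_x$, then each vertex of $K_u$ that has a neighbor in $K_y$ is complete to $K_x$.
- **(B7)** The vertex $w$ is universal in $\bigcup_{u\in A\cup B}K_u$, and $w'$ is universal in $\bigcup_{u\in A'\cup B'}K_u$.

The blowup is *proper* if the partition of $T$ is proper.

## 4. Graphs in $\mathcal C_k$ with no clique cutset and no universal vertex

We call such graphs *prime*. We often use without comment that, in a graph of $\mathcal C_k$, the common neighbors of two non-adjacent vertices form a clique.

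### 4.1 Technical lemmas

**Lemma 4.1.** *Let $C$ be a hole of $G\in\mathcal C_k$ and let $x\in N(C)$. Then $N_C(x)$ is either $C$ or a path with at most three vertices.*

*Proof.* We may assume that $x$ has at least two neighbors and a non-neighbor in $C$. Consider a maximal run of consecutive non-neighbors of $x$ in $C$, and let $a,b$ be the neighbors of $x$ that delimit it. If $a$ and $b$ are adjacent, then $N_C(x)=\{a,b\}$. Otherwise the run forms a hole with $a,x,b$, so it has $k-3$ vertices. The only remaining vertex of $C$ is adjacent to $a$ and $b$, and hence to $x$. □

A walk $x_0\dots x_n$ is *straight* if $x_{i-1}$ and $x_{i+1}$ are distinct and non-adjacent whenever $0<i<n$. It is a *closed straight walk* if moreover $n\ge3$, $x_n=x_0$, and $x_{n-1}x_0x_1$ is straight.

**Lemma 4.2.** *In a graph of $\mathcal C_k$:*

(a) *a straight walk of length at most $k-2$ is a path, and one of length $k-1$ has no repeated vertex;*

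(b) *a closed straight walk has length $k$ or at least $2k-2$.*

*Proof.* In a straight walk $x_0\dots x_n$, call $(i,j)$ a *shortcut* if $j\ge i+2$ and $x_i,x_j$ are equal or adjacent. Consider a shortcut whose interval $[i,j]$ is minimal under inclusion. Then $j\ge i+3$ by straightness, and $x_i\ne x_j$ since $(i,j-1)$ is not a shortcut. So $x_i,\dots,x_j$ form a hole and $j-i=k-1$. This gives (a).

A closed straight walk has a shortcut, so after a cyclic shift $x_0,\dots,x_{k-1}$ form a hole. If $n\neq k$, then $(k-1,n)$ is a shortcut, so $n-(k-1)\ge k-1$. □

By (a), every straight walk of length at most 5 is a path. We use this freely.

### 4.2 Deleting a neighborhood

For the rest of this section, $G$ is prime. For a vertex $v$, set $D_v=V(G)\setminus N[v]$, $S_v=N(D_v)$ and $W_v=N[v]\setminus S_v$. So $W_v$ is the set of vertices that $v$ dominates.

**Lemma 4.3.** *For every vertex $v$:*

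(a) *$D_v$ is connected, and $v$ lies on a hole;*

(b) *every vertex of $W_v$ has two non-adjacent neighbors in $S_v$;*

(c) *any two adjacent vertices of $W_v$ are comparable.*

*Proof.* Since $v$ is not universal, $D_v$ has a component $D$. Set $S=N(D)\subseteq N(v)$ and $W=V(G)\setminus(D\cup S)$. The set $S$ separates $D$ from $v$, so it is not a clique. Any two non-adjacent vertices of $S$ are joined by a path with interior in $D$. This path forms a hole with $v$, so it has length $k-2$. Hence $v$ lies on a hole, and:

(1) *Every path with non-adjacent ends in $S$ and interior in $W$ has length 2.*

Let $M$ be the set of vertices of $W$ with two non-adjacent neighbors in $S$. Then $M\subseteq N[v]$.

(2) *$M=W$.*

Otherwise, let $R$ be a component of $W\setminus M$. The set $N(R)\subseteq S\cup M$ separates $R$ from $D$, so it is not a clique. By (1), $N(R)\cap S$ is a clique. So there are non-adjacent $x,y\in N(R)$ with $x\in M$, and we choose them with $y\in S$ if possible.

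If $y\in S$, set $b=y$. If $y\in M$, then one of two non-adjacent neighbors of $y$ in $S$ is not adjacent to $x$, and we call it $b$. In this case $b\notin N(R)$ by the choice of $x,y$.

Of two non-adjacent neighbors of $x$ in $S$, one is anticomplete to $\{y,b\}$, for otherwise there is a hole of length 4 or 5. Call it $a$. Then $a\notin N(R)$: if $y\in S$ this is because $N(R)\cap S$ is a clique, and if $y\in M$ it follows from the choice of $x,y$. Now take a path from $x$ to $y$ with interior in $R$. Together with $a$ and $b$ it forms a path of length at least 3, contrary to (1). This proves (2).

By (2), $W\subseteq N[v]$. So $D=D_v$, $S=S_v$ and $W=W_v$, and (a) and (b) follow.

Let $x,y\in W$ be adjacent. The sets $N_S(x)$ and $N_S(y)$ are nested, for otherwise a straight walk $axyb$ with $a,b\in S$ contradicts (1). Say $N_S(x)\subseteq N_S(y)$. If $z\in W\setminus\{y\}$ is a neighbor of $x$, then $N_S(z)$ and $N_S(x)$ are also nested. By (b), $y$ and $z$ then have two non-adjacent common neighbors, so they are adjacent. Hence $y$ dominates $x$. □

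**Lemma 4.4.** *No vertex is complete to a hole.*

*Proof.* Suppose that $v$ is complete to a hole $C$. By Lemma 4.3(c), no two consecutive vertices of $C$ are in $W_v$. So $S_v$ contains two vertices $a,b$ at distance 2 on $C$. Let $R$ be the path of length $k-2$ from $a$ to $b$ in $C$. Let $Q$ be a path from $a$ to $b$ with interior in $D_v$. It forms a hole with $v$, so it also has length $k-2$.

Each interior vertex of $R$ is adjacent to $v$ but not to both $a$ and $b$. Apply Lemma 4.1 to these vertices and the hole $Q\cup\{v\}$. It shows that a chord of the cycle $Q\cup R$ can only join the two neighbors of $a$, or the two neighbors of $b$, on that cycle. So there is a hole of length at least $2k-6>k$, a contradiction. □

**Lemma 4.5.** *If $P$ is a path with $t$ vertices and $2t+2<k$, then $G\setminus N[P]$ has at most one component.*

*Proof.* We use induction on $t$, the case $t=1$ being Lemma 4.3(a). Let $t\ge2$, let $u_1,u_2$ be the ends of $P$, and set $D=V(G)\setminus N[P]$. Let $U_i$ be the set of vertices outside $P$ whose only neighbor in $P$ is $u_i$. Since $t+2<k$, the set $U_1$ is anticomplete to $U_2$.

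Suppose that $D$ has at least two components, and contract each of them to a vertex, called a *node*. By induction applied to $P\setminus u_i$, both $D\cup U_1$ and $D\cup U_2$ are connected. So some component $U$ of $U_1$ is adjacent to at least two nodes. Using only nodes and vertices of $U_2$, take a shortest path joining two distinct nodes adjacent to $U$. Its interior is anticomplete to $U$. So a path through $U$ closes it into a hole of the contracted graph, containing at least two nodes.

Replace each node of this hole by a path through the corresponding component, between the two neighbors of the node on the hole. This gives a hole of $G$. Each inserted path has non-adjacent ends in $U_1\cup U_2$, so it forms a hole with $u_1$, $u_2$ or $P$. Its length is therefore at least $k-t-1$. The inserted paths share no edge, so $k\ge2(k-t-1)$, a contradiction. □

A path $x_0\dots x_n$ with $n\ge1$ is *extendable* if $x_1$ does not dominate $x_0$ and $x_{n-1}$ does not dominate $x_n$.

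**Lemma 4.6.** *Every extendable path of length less than $k/2$ is contained in a hole.*

*Proof.* Let $x_0\dots x_n$ be the path, and prolong it to a straight walk $x_{-1}x_0\dots x_nx_{n+1}$. This walk is a path because $n+2\le k-2$.

If $n\ge2$, apply Lemma 4.5 to $P=x_1\dots x_{n-1}$. Since $x_{-1}$ and $x_{n+1}$ are outside $N[P]$, there is a path from $x_0$ to $x_n$ with interior outside $N[P]$. It forms a hole with $P$.

Let $n=1$. If $x_0$ dominates $x_{-1}$, then $x_{-1}$ has two non-adjacent neighbors in $S_{x_0}$ by Lemma 4.3(b). One of them is outside $N[x_1]$, and we use it in place of $x_{-1}$. After doing the same at the other end, $x_{-1}x_0x_1x_2$ is extendable, and the previous case applies. □

**Lemma 4.7.** *No vertex is complete to an extendable path of length 3.*

*Proof.* By Lemma 4.6, such a vertex has four neighbors in a hole. This contradicts Lemmas 4.1 and 4.4. □

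### 4.3 The core

For each inclusion-wise maximal closed neighborhood in $G$, choose one vertex with that closed neighborhood. The chosen vertices induce the *core* $F$ of $G$. For each $x\in V(G)$, choose a vertex $\rho(x)$ of $F$ that dominates $x$. Note that for $u\in V(F)$, every vertex that dominates $u$ is in $\rho^{-1}(u)$. In particular $\rho(u)=u$.

A prime graph is *reduced* if none of its vertices dominates another.

**Lemma 4.8.**

(a) *If $y\in N[x]$, then $\rho(y)\in N[x]\subseteq N[\rho(x)]$.*

(b) *Every vertex $x$ of $G$ has two non-adjacent neighbors in $N_F(\rho(x))$.*

(c) *$F$ is reduced.*

*Proof.* Statement (a) is immediate from the definition of domination.

Suppose that $x$ is on a hole and that $u\ne x$ dominates $x$. Then $u$ is not on the hole, and by Lemmas 4.1 and 4.4, replacing $x$ by $u$ gives another hole. Doing this for one vertex at a time shows:

(1) *The map $\rho$ sends every hole of $G$ isomorphically onto a hole of $F$.*

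Every vertex is on a hole, so (b) follows from (a) and (1).

To show that $F$ is prime, it suffices to show that $G\setminus x$ is prime whenever some $u\ne x$ dominates $x$. The graph $G\setminus x$ contains a hole, so by Lemma 4.4 it has no universal vertex. Let $K$ be a clique of $G\setminus x$. If $u\notin K$, then $G\setminus(K\cup\{x\})$ is connected, because $G\setminus K$ is connected and $u$ can replace $x$ in any walk.

If $u\in K$, then the connected set $D_u$ avoids $K\cup\{x\}$, and $x\notin S_u$. Every vertex of $S_u$ has a neighbor in $D_u$, and every vertex of $W_u$ has a neighbor in $S_u\setminus K$ by Lemma 4.3(b). So $G\setminus(K\cup\{x\})$ is again connected.

Finally, every edge of $F$ is an extendable path of $G$. By Lemma 4.6 and (1), it lies on a hole of $F$, so its ends are not comparable in $F$. □

## 5. Reduced graphs

In this section $G$ is reduced. So every straight walk can be prolonged, and by Lemma 4.6 every path of length less than $k/2$ is contained in a hole. By Lemma 4.7, $G$ has no *gem*, that is, no path of length 3 together with a vertex complete to it (the *center*). By Theorem 2.2, $N(v)$ is disconnected for every $v$, since a universal vertex of $N(v)$ would dominate $v$.

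### 5.1 Attaching a vertex to a hole

Let $C=c_0\dots c_{k-1}c_0$ be a hole, with subscripts modulo $k$. We place $c_i$ at the point $i$ of the circle $\mathbb R/k\mathbb Z$. The vertices of $N(C)$ are the *attachments* of $C$.

By Lemmas 4.1 and 4.4, the neighbors in $C$ of an attachment $x$ form a path with one, two or three vertices. The *depth* $d(x)$ is $1$, $\frac12$ or $0$ respectively. The *position* $p(x)$ is the midpoint of this path, and is a multiple of $\frac12$. Thus

$$N_C(x)=\{c_i:\ p(x)-1+d(x)\le i\le p(x)+1-d(x)\},$$

and both bounds are integers. We denote by $\delta(x,y)\in[0,k/2]$ the distance between $p(x)$ and $p(y)$ on the circle.

**Lemma 5.1.** *Let $x,y$ be attachments with $\delta(x,y)\ge1$. They are adjacent if and only if $\delta(x,y)=1$ and $d(x)=d(y)=0$. In that case they have no common neighbor outside $N[C]$.*

*Proof.* Set $n=\delta(x,y)+d(x)+d(y)$. Number $C$ so that $p(y)=p(x)+\delta(x,y)$ and the last neighbor of $x$ is $c_0$. Then $n$ is an integer and the first neighbor of $y$ is $c_{n-2}$.

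If $n\ge3$, then $xc_0\dots c_{n-2}y$ is a straight walk of length $n\le k/2+2<k-1$. So $x$ and $y$ are non-adjacent.

If $n=2$, then up to symmetry $d(x)=0$ or $d(x)=d(y)=\frac12$. An edge $xy$ would give the gem $c_{-2}c_{-1}c_0y$ with center $x$ in the first case, and the gem $c_{-1}xyc_1$ with center $c_0$ in the second.

If $n=1$, then $\delta(x,y)=1$ and $d(x)=d(y)=0$. Here $xy$ is an edge, for otherwise $c_{-2}xc_0y$ is a gem with center $c_{-1}$. A common neighbor $z\notin N[C]$ would give the gem $c_{-2}c_{-1}yz$ with center $x$. □

Let $x,y$ be attachments with $p(y)=p(x)+\lambda$, where $1\le\lambda\le k-1$. The *link* from $x$ to $y$ along this arc is the walk

$$x\,c_{p(x)+1-d(x)}\dots c_{p(y)-1+d(y)}\,y,$$

with increasing subscripts. When $\lambda=1$ and $d(x)=d(y)=0$, it is the edge $xy$ instead. In all cases its length is $\lambda+d(x)+d(y)$.

By Lemma 5.1, a link is straight, and it remains straight when prolonged at its ends by vertices outside $N[C]$. By Lemma 4.2(a), it is a path when $\lambda\le k/2$.

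### 5.2 Attaching a component to a hole

An *ear* of $C$ is a path whose ends $x,y$ are attachments with $\delta(x,y)=k/2$ and whose interior is outside $N[C]$. The interior is non-empty by Lemma 5.1. An ear forms a hole with each of the two links between its ends, so its length is $k/2-d(x)-d(y)$.

**Lemma 5.2.** *Every attachment is an end of an ear.*

*Proof.* Let $x$ be an attachment. Choose $z$ in a component of $N(x)$ that does not contain $N_C(x)$. Then $z\notin C$, and $x,z$ have no common neighbor in $C$. Two attachments at distance at most $\frac12$ have a common neighbor in $C$, and hence by Lemma 5.1 so do any two adjacent attachments. Therefore $z\notin N[C]$.

Let $Z$ be the component of $G\setminus N[C]$ that contains $z$. The set $N(Z)$ consists of attachments and contains $x$.

(1) *If $y_1,y_2\in N(Z)$, then $\delta(y_1,y_2)\le1$ or $\delta(y_1,y_2)=k/2$.*

Suppose that $1<\delta<k/2$, where $\delta=\delta(y_1,y_2)$. Then $y_1,y_2$ are non-adjacent, and we take a path between them with interior in $Z$. With the link along the shorter arc it forms a hole. So with the link along the longer arc it forms a closed straight walk of length $k+(k-2\delta)$, contrary to Lemma 4.2(b). This proves (1).

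Suppose that $x$ is not an end of an ear. By (1), all positions of vertices of $N(Z)$ are within distance 1 of $p(x)$. They are then pairwise at distance at most $2<k/2$, so by (1) again they lie in an arc of length 1. Hence, for some $i$, every vertex of $N(Z)$ is adjacent to $c_i$ or $c_{i+1}$. Now $Z$ is a component of $G\setminus N[\{c_i,c_{i+1}\}]$, and $c_{i+3}$ lies in another one. This contradicts Lemma 4.5. □

**Lemma 5.3.** *No two attachments $x,y$ of a hole satisfy $1\le\delta(x,y)\le k/2-1$.*

*Proof.* Suppose otherwise, and take ears from $x$ to $\bar x$ and from $y$ to $\bar y$. Exchanging $y$ and $\bar y$ if necessary, we may assume that $\delta=\delta(x,y)=\delta(\bar x,\bar y)$ lies in $[1,k/4]$. Join $x$ to $y$ and $\bar x$ to $\bar y$ by the links along the arcs of length $\delta$. With the two ears, these form a closed straight walk. The depths cancel, so its length is $k+2\delta$. Since $k<k+2\delta\le3k/2<2k-2$, this contradicts Lemma 4.2(b). □

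**Lemma 5.4.** *Let $P=c_0\dots c_n$ be a path with $2\le n<k/2$, and let $y\notin P$ be a neighbor of $c_{n-1}$. Then $P$ extends to a hole $c_0\dots c_{k-1}c_0$ for which $n-2\le p(y)\le n-\frac12$.*

*Proof.* For every hole $C$ extending $P$, the vertex $y$ is an attachment and $n-2\le p(y)\le n$. Take such a hole and suppose that $p(y)=n$. Replacing $c_n$ by $y$ gives a hole $C'$, of which $c_n$ is an attachment at position $n$.

Take an ear of $C'$ from $c_n$ to a vertex $z$. Since $p(z)=n-k/2<0$, the link from $z$ to $c_n$ contains $P$. It forms a hole with the ear. The vertex that follows $c_n$ on this hole is outside $N[C']$, so it is not adjacent to $y$. Hence $p(y)\ne n$ for this hole. □

### 5.3 Vertices of maximum degree

Suppose now that $G$ is not a hole. It is connected and contains a hole, so its maximum degree $m$ is at least 3.

**Lemma 5.5.** *Let $w$ be a vertex of degree $m$.*

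(a) *$N(w)$ induces a threshold graph with an isolated vertex.*

(b) *Every neighbor of $w$ has exactly one neighbor outside $N[w]$.*

(c) *If $c_0\dots c_n$ is a path with $c_0=w$ and $3\le n<k/2$, then $c_{n-1}$ has degree 2.*

*Proof.* (a) We know that $N(w)$ is disconnected and has no induced $P_4$ or $C_4$. Suppose that edges $a_1a_2$ and $b_1b_2$ form an induced $2K_2$ in it. For a hole through $a_1wb_1$ we get $1\le\delta(a_2,b_2)\le2$, contrary to Lemma 5.3. Now apply Theorem 2.1.

(b) A neighbor $u$ of $w$ has a neighbor outside $N[w]$, since $w$ does not dominate it. Suppose that it has two, $b_1$ and $b_2$. As $w$ has maximum degree, $w$ has two neighbors $a_1,a_2$ outside $N[u]$. Apply Lemma 5.4 to the path $a_1wub_1$ and the vertex $b_2$. For the resulting hole, $0\le p(a_2)\le1$ and $2\le p(b_2)\le\frac52$. This contradicts Lemma 5.3.

(c) Consider any hole with $c_0=w$. No attachment $x$ has position 1. Indeed, if $d(x)=1$, then $c_1$ has the two neighbors $x$ and $c_2$ outside $N[w]$. If $d(x)=0$, then $x$ is a neighbor of $w$ with two neighbors outside $N[w]$, namely $c_2$ and its neighbor on an ear. Both contradict (b).

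Similarly no attachment has position $-1$, so by Lemma 5.2 none has position $k/2-1$. A third neighbor of $w$ has its position in $[-\frac12,\frac12]$, so Lemma 5.3 excludes all positions in $[\frac32,k/2-\frac32]$. Thus no attachment has its position in $[1,k/2-1]$. This interval contains $[n-2,n-\frac12]$, so (c) follows from Lemma 5.4. □

**Lemma 5.6.** *The graph $G$ is a template with $B=\{w\}$, and its partition can be chosen as follows.*

- *If $k$ is odd, then $B'=\varnothing$ and $G[A]$ has at least two isolated vertices.*
- *If $k$ is even, then $B'=\{w'\}$ and each of $G[A]$, $G[A']$ has an isolated vertex.*

*Proof.* Choose $w$ of degree $m$ so that $A=N(w)$ induces as many isolated vertices as possible. For each $u\in A$, prolong $wu$ to a straight walk of length $\lceil k/2\rceil-1$, and let $P_u$ be the path obtained from it by deleting $w$. This path has length $\ell-1$ if $k$ is odd and $\ell-2$ if $k$ is even. By Lemma 5.5, its interior vertices have degree 2, and its second vertex $u^+$ is the only neighbor of $u$ outside $N[w]$.

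If $k$ is even, use Theorem 2.1 to partition $A$ into a clique $A_K$ and a maximal stable set $A_S$.

(1) *If $k$ is even and $u\in A_K$, then the last vertex of $P_u$ has degree 2.*

Let $s\in A_S$ be a neighbor of $u$. The path formed by $s$ and $P_u$ has length $\ell-1$, so it extends to a hole with $c_{-1}=s$ and $c_0=u$. All neighbors of $s$ other than $u$ and $s^+$ lie in $A_K\cup\{w\}$. They are adjacent to $u$ and to neither $u^+$ nor $s^+$. So $c_{-2}=s^+$, and these other neighbors, among them $w$, have position $-\frac12$.

Hence no attachment has position $-1$, and by Lemma 5.2 none has position $\ell-1$. By Lemma 5.3 applied with $w$, none has its position in $[\frac12,\ell-\frac32]$. Since $\ell\ge4$, no attachment is adjacent to $c_{\ell-2}$. This proves (1).

If $k$ is even and $u\in A_K$, we now prolong $P_u$ by one edge. By (1), its interior vertices still have degree 2. In all cases, let $u'$ be the last vertex of $P_u$.

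For distinct $u,v\in A$, let $Q_{uv}$ be the walk from $u'$ to $v'$ formed by $P_u$, $P_v$ and either the edge $uv$ or, if there is no such edge, the path $uwv$. It is straight. Its length is $k-1$ if $u,v$ are non-adjacent and $k-2$ if they are adjacent, with two exceptions for even $k$: the length is $k-1$ if $u,v\in A_K$, and $k-2$ if $u,v\in A_S$. By Lemma 4.2(a), the paths $P_u$ are pairwise disjoint.

Let $I$ be the set of their interior vertices. Set $A'=\{u':u\in A\}$ and $Y=V(G)\setminus(N[w]\cup I)$. The only edges leaving $Y$ are the last edges of the paths $P_u$. So $G\setminus N[w]$ consists of $Y$ with pendant paths attached, and $Y$ is connected by Lemma 4.3(a).

Every path of $Y$ from $u'$ to $v'$ forms a hole with $Q_{uv}$. So $u'v'$ is an edge exactly when $Q_{uv}$ has length $k-1$, and we obtain:

(2) *Condition (T3) holds, and every path of $Y$ with both ends in $A'$ has length at most 2.*

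(3) *Some $w'\in Y$ satisfies $A'\subseteq N[w']$, with $w'\in A'$ if and only if $k$ is odd.*

If $k$ is odd, take $w'=s'$, where $s$ is an isolated vertex of $G[A]$.

Suppose that $k$ is even. The neighborhoods in $A$ of the vertices of $A_S$ are nested and cover $A_K$, so some $s\in A_S$ is complete to $A_K$. By (2), $s'$ is isolated in $G[A']$ and has a common neighbor in $Y$ with each other vertex of $A'$. For any two neighbors $y,z\in Y$ of $s'$, the sets $N_{A'}(y)$ and $N_{A'}(z)$ are nested. Otherwise there is a straight walk $u'yzv'$ or $u'ys'zv'$ with $u',v'\in A'$, contrary to (2). So some neighbor $w'\in Y$ of $s'$ is complete to $A'$. This proves (3).

We have found $m$ neighbors of $w'$, counting its neighbor in $I$ when $k$ is odd. So it has no others, and Lemma 5.5 applies to $w'$. By Lemma 5.5(b), each vertex of $A'\setminus\{w'\}$ has only one neighbor outside $N[w']$, namely its neighbor in $I$. Since $Y$ is connected, $Y=A'\cup\{w'\}$.

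If $k$ is even, then $G[A']$ is a threshold graph with an isolated vertex by Lemma 5.5(a). So $G$ is a template as required, with $H_w=A$ and $H_{w'}=A'$. Here (T4) holds because, on each side, the sets $e_b$ of size at least 2 are nested.

If $k$ is odd, then $G$ is a template with $H_w=A$. Suppose that $s$ is the only isolated vertex of $G[A]$. By Theorem 2.1, $G[A\setminus\{s\}]$ has a universal vertex $u$. Then $u'$ and the neighbor of $w'$ in $I$ are both isolated in $N(w')$, contrary to the choice of $w$. □

## 6. Blowing up the core

In this section $G$ is prime, and $F$ and $\rho$ are as in Section 4.3.

**Lemma 6.1.** *If $F$ is a hole, then $G$ is a ring of length $k$.*

*Proof.* Set $K_u=\rho^{-1}(u)$ for $u\in V(F)$. By Lemma 4.8(b), both neighbors of $u$ in $F$ are complete to $K_u$. So $K_u$ is a clique, and its vertices are pairwise comparable by Lemma 4.3(c). By Lemma 4.8(a), only consecutive cliques are joined by edges. □

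**Lemma 6.2.** *If $F$ is not a hole, then $G$ is a proper blowup of a twinless template.*

*Proof.* By Lemma 4.8(c), we may apply Lemma 5.6 to $F$. We take $A,A',I,w,w'$ and the principal paths from there. Set

$$K_u=\rho^{-1}(u)\quad(u\in I),\qquad K_u=\rho^{-1}(u)\cap N(u^+)\quad(u\in A\cup A'),$$

$$X=\rho^{-1}(A\cup\{w\}),\qquad B^*=X\setminus\bigcup_{u\in A}K_u,$$

and define $X'$ and $B'^*$ likewise. For $u\in A$, Lemma 4.8(a) gives $N_X(u^+)=K_u$. So no vertex of $X\setminus K_u$ dominates a vertex of $K_u$.

For every $u\in A$, the graph $F[A\cup\{w\}]$ has a universal vertex other than $u$. The same is true on the other side, because $F[A']$ has two universal vertices when $k$ is odd. The proofs of claims (1)–(5) use this property but not the fact that $w\notin A$, so they apply to both sides.

(1) *For $u\in A\cup I$, the set $K_u$ is complete to $N_F(u)$. It is a clique and satisfies (B1).*

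For $u\in I$, the first statement is Lemma 4.8(b). Let $u\in A$ and $x\in K_u\setminus\{u\}$. The set $M=N_F(u)\setminus\{u^+\}$ is connected, because it contains a universal vertex of $F[A\cup\{w\}]$. By Lemma 4.8(b), $x$ has a neighbor in $M$. If $x$ is not complete to $M$, then $M$ has an edge $yz$ with $x$ adjacent to $y$ and not to $z$. Now $u$ is complete to the path $u^+xyz$. This path is extendable, since $u^+,z\in V(F)$, $\rho(x)\ne u^+$ and $\rho(y)\ne z$. This contradicts Lemma 4.7.

Since $N_F(u)$ is not a clique, $K_u$ is a clique. Lemma 4.3(c) gives (B1). This proves (1).

(2) *If $u,v\in A$ are adjacent, then $K_u$ is complete to $K_v$.*

Some vertex $z\in A\cup\{w\}$ is adjacent to both $u$ and $v$. Indeed, either $F[A\cup\{w\}]$ has a universal vertex other than $u$ and $v$, or both $u$ and $v$ are universal in it and any third vertex will do. Suppose that $x\in K_u$ and $y\in K_v$ are non-adjacent. By (1), $x\ne u$ and $u$ is complete to the extendable path $u^+xzy$, contrary to Lemma 4.7. This proves (2).

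(3) *Every $x\in B^*$ satisfies $N[x]\subseteq X$ and has two non-adjacent neighbors in $A$. The vertex $w$ is universal in $X$, and $X$ contains no extendable path of $G$ of length 3.*

Suppose that $x\in X$ has a neighbor $y\notin X$. By Lemma 4.8(a), $\rho(y)$ is adjacent to both $x$ and $\rho(x)$. So $\rho(x)=u\in A$, $\rho(y)=u^+$ and $x\in K_u$.

Hence every $x\in B^*$ satisfies $N[x]\subseteq X$. By Lemma 4.8(b), it has two non-adjacent neighbors in $A\cup\{w\}$. These are neighbors of $w$ in $A$, so $x\in N[w]$. With (1), this shows that $w$ is universal in $X$. The last statement follows from Lemma 4.7. This proves (3).

For $x\in B^*$, let $H_x$ be the set of vertices of $N_A(x)$ that are not universal in $G[N_A(x)]$. By (3), $|H_x|\ge2$. Every component of the complement of $G[H_x]$ has at least two vertices, and two such components would give a $C_4$ in $G$. So $H_x$ is anticonnected.

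(4) *If $x\in B^*$ and $u\in A$ has a neighbor in $H_x$, then $x$ is complete to $K_u$. Consequently $N_A(x)=N_A[H_x]$, and $H_x$ is a module of $G[A]$.*

Let $a\in H_x$ be a neighbor of $u$, and let $b\in H_x\setminus\{a\}$ be non-adjacent to $a$. If some $y\in K_u$ is not adjacent to $x$, then $yaxb$ is an extendable path, contrary to (3). So $N_A[H_x]\subseteq N_A(x)$. The rest follows because $N_A(x)\setminus H_x$ is complete to $H_x$. This proves (4).

(5) *Distinct $x,y\in B^*$ are adjacent if and only if $H_x\cap H_y\ne\varnothing$. In that case they are comparable, and if $x$ dominates $y$ then $H_y\subseteq H_x$.*

By (3), $w$ dominates $x$ and $y$. So if they are adjacent, they are comparable by Lemma 4.3(c). Moreover $N_A(y)\subseteq N_A(x)$ implies $H_y\subseteq H_x$.

Suppose that they are non-adjacent and that $a\in H_x\cap H_y$. Let $b\in H_x\setminus\{a\}$ be non-adjacent to $a$. Since $a\in H_y$, it does not dominate $y$. So $bxay$ is an extendable path, contrary to (3). This proves (5).

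Group the vertices $x$ of $B^*$ according to the set $H_x$. By (5), each group is a clique of pairwise comparable vertices. In each group choose a vertex $x$ that dominates the others, taking $x=w$ if $w$ is in the group, and call the group $K_x$. From now on $B$ denotes the set of chosen vertices. Define $B'$ likewise, and set
$$T=G[A\cup B\cup A'\cup B'\cup I].$$

(6) *$T$ is a twinless template, and its partition is proper.*

Conditions (T1) and (T3) follow from Lemma 5.6 and (3). Condition (T2) follows from (4) and (5), since $w\in B$ and $H_w=A$ when $G[A]$ is disconnected, and likewise on the other side.

Suppose that $k$ is odd and (T4) fails. Then $G[A]$ has an anticonnected module $M_1$ and a connected module $M_2$ that are neither disjoint nor nested. Some vertex of $M_2\setminus M_1$ has a neighbor in $M_1\cap M_2$, so it is complete to $M_1$. Since $M_2$ is a module, $M_1\setminus M_2$ is then complete to $M_1\cap M_2$. This is impossible because $M_1$ is anticonnected.

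Suppose that $k$ is even and there is a hyper cycle of length $t\ge3$. The vertices $b_i$ alternate between the two sides. None of them lies on a path $P_{u_j}$, since $|e_{b_i}|\ge2$. If two of them are adjacent, say $b_i,b_j\in X$, then the path $u_ib_ib_ju_j$ contradicts (3). So the vertices $b_i$ and the paths $P_{u_i}$ form a hole of length $t\ell>k$, a contradiction.

A vertex of $I$ has degree 2 and is in no triangle of $T$, so it has no twin. A vertex $u\in A\cup A'$ is the only neighbor of $u^+$ in its side. Distinct vertices of $B\cup B'$ have distinct neighborhoods in $A\cup A'$. So $T$ is twinless. The partition is proper by Lemma 5.6. This proves (6).

The cliques $K_u$, $u\in V(T)$, partition $V(G)$ and satisfy (B1), which implies (B2). Condition (B3) follows from (2), (4) and (5). Condition (B4) follows from (1), and (B7) from (3). For $x\in B\cup B'$, the clique $K_x$ is complete to $H_x$, which gives (B5). Finally, if $H_y\subsetneq H_x$, then by (5) every vertex of $K_x$ dominates every vertex of $K_y$, which gives (B6). □

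## 7. Proof of Theorem 7.1

**Theorem 7.1.** *Let $k\ge7$ and $G\in\mathcal C_k$. Then at least one of the following is true.*

(a) *$G$ is a ring of length $k$.*

(b) *$G$ is a proper blowup of a twinless template: an odd $\ell$-template if $k=2\ell+1$, and an even $\ell$-template if $k=2\ell$.*

(c) *$G$ has a universal vertex.*

(d) *$G$ has a clique cutset.*

*Proof.* If (c) and (d) fail, then $G$ is prime. If its core is a hole, then Lemma 6.1 gives (a). Otherwise Lemma 6.2 gives (b). □

## 8. Holes in rings and blowups

The following converse, also due to [6], shows that Theorem 7.1 describes the class exactly. It is not used above.

**Lemma 8.1.** *Rings of length $k$ and blowups of twinless templates belong to $\mathcal C_k$.*

*Proof.* A hole $C$ has no two comparable vertices, so it meets each clique of the partition at most once. In a ring it therefore meets each clique exactly once. Now let $G$ be a blowup of a twinless template $T$, and set $X=\bigcup_{u\in A\cup B}K_u$. For $b\in B$, the set $N_A(H_b)$ is complete to $H_b$, so it is a clique because $T[A]$ has no $C_4$.

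(1) *No four consecutive vertices of $C$ are in $X$.*

Suppose otherwise, and let $x\in K_u$ and $y\in K_v$ be the two middle ones. Up to exchanging them, one of the four cases below applies. Let $z\in K_r$ be the other neighbor of $y$ on $C$, so that $rv$ is an edge of $T$. We show that $zx$ is a chord.

- Suppose that $u,v\in A$ and $v\le u$ in $T[A]$. If $r\in A$, then $ru$ is an edge. If $r\in B$, then $v$ is in $H_r$ or complete to it, so $u$ has a neighbor in $H_r$. In both cases $ru$ is solid.
- Suppose that $v\in B$ and $u\in N_A(H_v)$. Then $u$ is adjacent to all other vertices of $N_A[H_v]$, and has a neighbor in every $H_b$ that meets $H_v$. So $ru$ is solid.
- Suppose that $u\in B$ and $v\in H_u$. If $r\in A$, then $r$ has a neighbor in $H_u$. If $r\in B$, then $H_r$ meets $H_u$, for otherwise $v$ is complete to $H_r$ and $H_r$ lies in the clique $N_A(H_u)$. So $ru$ is solid.
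- Suppose that $u,v\in B$ and $H_v\subsetneq H_u$. Then $ru$ is an edge. If it is not solid, then $ru$ and $rv$ are both optional and (B6) applies.

This proves (1), and the same holds on the other side.

So $C$ runs through the cliques of an even number $t\ge2$ of principal paths $P_{u_1},\dots,P_{u_t}$, in this order. Consecutive ones are joined, on alternate sides, by paths of length 1 or 2. The length is 1 exactly when the corresponding ends are adjacent in $T$. If $t=2$, then $C$ has length $k$ by (T3).

Suppose that $t\ge4$. Then $P_{u_i}$ is anticomplete to $P_{u_{i+2}}$, so by (T3), $k$ is even and every $u_i$ is in $A_S$. Let $K_{b_i}$ contain the middle vertex of the path that joins $P_{u_i}$ to $P_{u_{i+1}}$.

Consider distinct $b_i,b_j$ on the same side, say in $A_K\cup B$. The end in $A$ of an optional edge has a clique as its neighborhood in $A$, while each of $b_i,b_j$ has two neighbors in $A_S$. So an edge $b_ib_j$ would be solid and would give a chord of $C$. Hence $b_i,b_j$ are non-adjacent, and one of them, say $b_j$, is in $B$. Since $e_{b_j}\subseteq H_{b_j}$, condition (T2) gives $e_{b_i}\cap e_{b_j}=\varnothing$. As $u_i,u_{i+1}\in e_{b_i}$ for all $i$, we obtain a hyper cycle of length $t$, contrary to (T4). □

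## References

[1] J. A. Barmak and E. G. Minian. Strong homotopy types, nerves and collapses. *Discrete & Computational Geometry* 47 (2012), 301–328.

[2] V. Boncompagni, I. Penev and K. Vušković. Clique-cutsets beyond chordal graphs. *Journal of Graph Theory* 91 (2019), 192–246.

[3] V. Chvátal and P. L. Hammer. Aggregation of inequalities in integer programming. *Annals of Discrete Mathematics* 1 (1977), 145–162.

[4] L. Cook. *On recognition algorithms and structure of graphs with restricted induced cycles.* PhD thesis, Princeton University, 2021.

[5] L. Cook, J. Horsfield, M. Preissmann, C. Robin, P. Seymour, N. L. D. Sintiari, N. Trotignon and K. Vušković. Graphs with all holes the same length. *Journal of Combinatorial Theory, Series B* 168 (2024), 96–158.

[6] J. Horsfield, M. Preissmann, C. Robin, N. L. D. Sintiari, N. Trotignon and K. Vušković. When all holes have the same length. arXiv:2203.11571, 2022.

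[7] R. Nowakowski and P. Winkler. Vertex-to-vertex pursuit in a graph. *Discrete Mathematics* 43 (1983), 235–239.

[8] Y. Wang and R. Wu. An optimal χ-bound for odd ℓ-holed graphs. arXiv:2508.07034, 2025.

[9] E. S. Wolk. A note on "The comparability graph of a tree". *Proceedings of the American Mathematical Society* 16 (1965), 17–20.
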